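# The high-friction limit of fluid-kinetic equations beyond Lipschitz flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the limit of vanishing particle inertia in the Vlasov equation with Stokes drag, without Brownian motion and without a Lipschitz bound on the fluid velocity. We prove that the particles converge to the Lagrangian flow of every bounded $BV$ field with bounded divergence. One derivative is the exact threshold: we build a divergence-free field, of class $C^\alpha$ for all $\alpha<1$ and with a well-posed transport equation, in which the whole mass collapses onto a null set along a sequence of Stokes numbers tending to zero. We also derive the drift-flux model from the three-dimensional compressible Vlasov–Navier–Stokes system, for finite energy weak solutions with large well-prepared data, as long as the limit is smooth. Both convergence results rest on an $L^1$ bound for the mass of the particles that may form caustics.

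## 1. Introduction

We consider a cloud of particles carried by a fluid on the torus $\mathbb T^d$, $d\ge2$, and described by the Vlasov equation

$$\partial_t f_\varepsilon+v\cdot\nabla_x f_\varepsilon+\frac1\varepsilon\,\mathrm{div}_v\big[f_\varepsilon(b-v)\big]=0. \tag{1.1}$$

Here $\varepsilon>0$ is the Stokes number, and $b(t,x)$ is the fluid velocity plus a possible settling velocity. We write $\rho_\varepsilon=\int f_\varepsilon\,dv$ and $j_\varepsilon=\int vf_\varepsilon\,dv$.

The field $b$ will either be prescribed, or be the velocity $u_\varepsilon$ of a compressible fluid of density $n_\varepsilon$ on $\mathbb T^3$, driven by the Brinkman force:

$$\begin{cases}\partial_t n_\varepsilon+\mathrm{div}(n_\varepsilon u_\varepsilon)=0,\\[1mm] \partial_t(n_\varepsilon u_\varepsilon)+\mathrm{div}(n_\varepsilon u_\varepsilon\otimes u_\varepsilon)+\nabla n_\varepsilon^\gamma-\mathcal Lu_\varepsilon=\dfrac1\varepsilon(j_\varepsilon-\rho_\varepsilon u_\varepsilon).\end{cases} \tag{1.2}$$

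In (1.2), $\gamma>3/2$ and $\mathcal L=\mu\Delta+\mu'\nabla\mathrm{div}$, with $\mu>0$ and $\mu'\ge0$.

As $\varepsilon\to0$, the particles should become tracers. Han-Kwan and Michel [HKM] and Ertzbischoff [E] justify this for incompressible fluids by first proving that $\nabla u_\varepsilon$ is small in $L^1_tL^\infty_x$. That bound excludes caustics and controls $\rho_\varepsilon$, but it confines the theory to regular flows. We determine how much regularity is really needed. Informally, our results are as follows.

**Theorem 1.1.** *Inertial particles become tracers in every bounded $BV$ flow with bounded divergence. They need not do so in an incompressible flow having any number $\alpha<1$ of derivatives. Weak solutions of (1.1)–(1.2) with well-prepared data converge at rate $\varepsilon$ to any smooth solution of the drift-flux model.*

### 1.1. Formal limit

Friction forces $f_\varepsilon$ towards $\rho\otimes\delta_{v=b}$, where

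$$\partial_t\rho+\mathrm{div}(\rho b)=0. \tag{1.3}$$

For $b=u-e_3$, this is the transport equation of the Boussinesq-type system in [E]. In the coupled problem, we add the momentum balances of the two phases and obtain the drift-flux model

$$\begin{cases}\partial_tN+\mathrm{div}(NU)=0,\qquad \partial_t\bar\rho+\mathrm{div}(\bar\rho U)=0,\\ (N+\bar\rho)A+\nabla N^\gamma=\mathcal LU,\qquad A:=\partial_tU+U\cdot\nabla U.\end{cases} \tag{1.4}$$

The difficulty appears at the next order. For divergence-free $b$, the particle velocity is formally $b-\varepsilon(\partial_tb+b\cdot\nabla b)$, whose divergence is $-\varepsilon\,\mathrm{tr}(\nabla b)^2$. This is Maxey's preferential concentration [Ma]. The expression is quadratic in $\nabla b$, so it has no meaning when $\nabla b$ is a measure.

### 1.2. Definitions and notations

Matrices carry the operator norm, $\langle g\rangle_E$ is the average of $g$ over $E$, and $\#$ denotes push-forward. Trajectories are lifted to $\mathbb R^d$. The characteristics of (1.1) solve

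$$\dot X_\varepsilon=V_\varepsilon,\qquad \varepsilon\dot V_\varepsilon=b(t,X_\varepsilon)-V_\varepsilon,\qquad (X_\varepsilon,V_\varepsilon)(0)=(x,v). \tag{1.5}$$

A *regular Lagrangian flow* is a measurable family of integral curves, defined for almost every starting point, that sends Lebesgue measure to measures with bounded density.

**Assumption 1.** $b\in L^\infty((0,T)\times\mathbb T^d)\cap L^1(0,T;BV(\mathbb T^d))$ and $\mathrm{div}\,b\in L^\infty$.

We use three known facts.

**(F1)** [DL, Am, AC]. Fix $\varepsilon$. Let $b$ satisfy Assumption 1, or let $b\in L^2(0,T;H^1(\mathbb T^3))$. Then (1.5) has a unique regular Lagrangian flow. It is the limit, locally in measure and uniformly in time, of the flows of the space-time mollifications $b^\nu$ of $b$. The renormalized solution of (1.1) is $f_\varepsilon(t)=(X_\varepsilon,V_\varepsilon)(t)_\#f^0$.

**(F2)** [Am, AC]. Under Assumption 1, $b$ has a unique regular Lagrangian flow $Y$. Any finite positive measure on integral curves $\omega$ of $b$, whose time marginals have uniformly bounded densities, is concentrated on $\{\omega=Y(\cdot,\omega(0))\}$.

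**(F3)** [Al]. The singular part of the derivative of a $BV$ map has a rank-one density with respect to its total variation.

A *weak solution* of (1.1)–(1.2) is a triple $(f,n,u)$ with $n\ge0$ and $u\in L^2(0,T;H^1)$, such that $f\ge0$ is given by (F1) with $b=u$, the system (1.2) holds in distributions with its initial data, and for almost every $t$

$$\mathcal E(t)+\int_0^t\Big(\mu\|\nabla u\|_2^2+\mu'\|\mathrm{div}\,u\|_2^2+\frac1\varepsilon\int|v-u|^2f\Big)\le\mathcal E(0)<\infty .$$

Here $\mathcal E=\int\big(\frac12n|u|^2+\Pi(n)\big)+\frac12\int|v|^2f$ and $\Pi(n)=n^\gamma/(\gamma-1)$. With $\Pi(n|N)=\Pi(n)-\Pi(N)-\Pi'(N)(n-N)$, the *relative energy* is

$$\mathcal H_\varepsilon=\int\Big(\frac12n_\varepsilon|u_\varepsilon-U|^2+\Pi(n_\varepsilon|N)\Big)+\frac12\int|v-U|^2f_\varepsilon .$$

### 1.3. Assumptions and main results

**Theorem 1.2.** *Under Assumption 1,*

$$\sup_{t\le T}|X_\varepsilon(t,x,v)-Y(t,x)|\longrightarrow0\quad\text{locally in measure on }\mathbb T^d\times\mathbb R^d .$$

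*Moreover, let $0\le f^0\in L^1$ and $\rho(t)=Y(t)_\#\int f^0dv$. Then $\rho_\varepsilon(t)\rightharpoonup\rho(t)$ weakly in $L^1$ for every $t$, and*

$$\int_0^T\!\!\int\min(1,|v-b|)\,f_\varepsilon\longrightarrow0 .$$

No smallness or preparation of the data is required, and vortex sheets are allowed.

**Theorem 1.3.** *There exist a divergence-free field $b$ on $[0,1]\times\mathbb T^2$, a compact set $F\subset\mathbb T^2$ of measure zero and a sequence $\varepsilon_k\to0$ with the following properties.*

1. *The field $b$ is smooth for $t>0$ and belongs to $C([0,1];C^\alpha)$ for every $\alpha<1$.*
2. *Equation (1.3) has a unique bounded solution for each bounded initial datum.*
3. *For every $0\le f^0\in L^1$ and every measurable choice of characteristics, all weak limits of $\rho_{\varepsilon_k}(1)=X_{\varepsilon_k}(1)_\#f^0$ are concentrated on $F$.*

Thus an initially uniform cloud, which (1.3) leaves uniform, becomes a singular measure. Well-posedness of the limit equation does not imply convergence to it.

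**Assumption 2.** The triple $(N,\bar\rho,U)$ is a smooth solution of (1.4) on $[0,T]\times\mathbb T^3$, with $N>0$ and $\bar\rho\ge0$. The initial data satisfy $f_\varepsilon^0(x,v)\le g_\varepsilon(v-U(0,x))$, with $\|g_\varepsilon\|_{L^1}\le M$.

**Theorem 1.4.** *Under Assumption 2, there are $\varepsilon_0,C>0$, depending only on $T$, $M$, $\gamma,\mu,\mu'$ and $(N,\bar\rho,U)$, such that the following holds. If $\varepsilon\le\varepsilon_0$ and $\mathcal H_\varepsilon(0)\le\varepsilon_0$, then every weak solution satisfies, for almost every $t\le T$,*

$$\begin{aligned}\mathcal H_\varepsilon(t)+\|\rho_\varepsilon(t)-\bar\rho(t)\|^2_{(W^{1,\infty})'}&+\int_0^t\Big(\|u_\varepsilon-U\|_{H^1}^2+\frac1\varepsilon\int|v-u_\varepsilon+\varepsilon A|^2f_\varepsilon\Big)\\&\le C\Big(\mathcal H_\varepsilon(0)+\|\rho^0_\varepsilon-\bar\rho(0)\|_{H^{-1}}^2+\varepsilon^2\Big).\end{aligned}$$

**Remark 1.5.** The limit solution may be large, and no bound on $\rho_\varepsilon$ or $n_\varepsilon$ is assumed beyond the energy inequality. If the fluid data are those of the limit and $f^0_\varepsilon=\bar\rho(0,x)\,\varepsilon^{-3}G((v-U(0,x))/\varepsilon)$ for a Gaussian probability density $G$, the right-hand side is $O(\varepsilon^2)$. The estimate then identifies the slip between the phases as $v-u_\varepsilon=-\varepsilon A+O(\varepsilon^{3/2})$ in $L^2(f_\varepsilon\,dx\,dv\,dt)$.

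**Remark 1.6.** Theorem 1.2 gives no rate, and Theorem 1.3 concerns a sequence of Stokes numbers. Theorem 1.4 applies to any weak solution but does not construct one; see [MV1] for the construction with velocity diffusion. It says nothing beyond the lifespan of the smooth limit.

### 1.4. Panorama of earlier work

- **With Brownian motion.** The hydrodynamic limits are due to Goudon, Jabin and Vasseur [GJV] and, for compressible fluids, to Mellet and Vasseur [MV2]. Their proofs use an entropy bound that (1.1) lacks.
- **Without Brownian motion.** Jabin [J] treated smooth interaction kernels. Höfer [Hö] and Höfer and Schubert [HS] treated the Stokes equations. The incompressible Navier–Stokes case was studied in [HKM, E]. All these works rely on Lipschitz fluid velocities.
- **Compressible fluids without Brownian motion.** Cui, Wang and Yao [CWY] studied one space dimension. Li, Shou and Zhang [LSZ] obtained (1.4) from regular monokinetic solutions near equilibrium. We know of no earlier derivation of (1.4) from weak solutions of (1.1)–(1.2).
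- **Rough flows.** The theory of [DL, Bo, Am] applies to (1.5) for fixed $\varepsilon$, but its compressibility constant is $e^{dt/\varepsilon}$. Quantitative estimates for first-order equations appear in [CDL, N]. At the $BV$ endpoint the exponential bound on mixing fails [BC]. Non-selection by vanishing diffusivity in Hölder fields is proved in [CCS]. We know of no earlier result on vanishing inertia in $BV$ fields.

### 1.5. General strategy of proof

We do not try to bound $\rho_\varepsilon$. We stop a particle as soon as it sees too much velocity gradient, during one relaxation time, in some tube around its trajectory. A Riccati inequality shows that unstopped particles neither cross nor concentrate. Their tubes therefore have the Vitali covering property, which bounds the stopped mass by an $L^1$ norm.

The constants in this bound do not depend on the shape of the tubes. In the $BV$ case, the singular part of $\nabla b$ is nilpotent by (F3), and flat tubes make it arbitrarily small. In the coupled case, the stopped mass is bounded by the relative dissipation, which closes the relative energy estimate.

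Several ingredients are borrowed. The Riccati equation for caustics is standard in physics [FFS]. Estimating pairs of trajectories by maximal functions goes back to [CDL], and maximal functions along a flow appear in [KW, Y]. Exploiting nilpotency through anisotropy is the idea of [Bo, Am]. The counterexample combines the principle of the Paul trap with a gathering cascade in the spirit of [Ai].

### 1.6. Outline of the paper

Section 2 contains the estimate on trajectories. Theorems 1.2, 1.4 and 1.3 are proved in Sections 3, 4 and 5 respectively.

## 2. Particle trajectories

### 2.1. Bounded compression outside a small set

Let $b$ be smooth on $[0,T]\times\mathbb T^d$ and let $v_0$ be smooth on $\mathbb T^d$. We denote by $(X,V)(t,x)$ the solution of (1.5) starting from $(x,v_0(x))$.

Let $P(t,x)$ be a $\Lambda$-Lipschitz field of symmetric matrices with $I\le P\le\kappa I$. Given $K\ge0$, set

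$$h=\big(|P\,\nabla b\,P^{-1}|-K\big)_+ .$$

**Proposition 2.1.** *There are $c_0,C_0>0$, depending only on $d$, with the following property. Assume that $\mathrm{div}\,b\ge-\lambda-d\,h$ for some $\lambda\ge0$, that*

$$\varepsilon K\le c_0,\qquad \varepsilon K^2T\le1,\qquad \varepsilon\kappa\|\nabla v_0\|_\infty\le\tfrac18,$$

*and that one of the following holds:*

*(a) $P\equiv I$;*

*(b) $|b|,|v_0|\le R$ for some $R\ge1$, and $\varepsilon\kappa R(1+\Lambda)\le c_0$.*

*Then there is a Borel function $\tau:\mathbb T^d\to(0,\infty]$ such that, for all $t\le T$,*

$$X(t)_\#\big(\mathbf 1_{\tau\ge t}\,dx\big)\le C_0e^{\lambda T}dx, \tag{2.1}$$

$$|\{\tau\le t\}|\le C_0e^{\lambda T}\int_0^t\!\!\int_{\mathbb T^d}h . \tag{2.2}$$

The bounds do not involve $\kappa$ or $K$. In the proof, $C$ depends only on $d$.

### 2.2. The stopping time

Set $t_k=k\varepsilon$ and $I_k=[t_k,t_{k+1}]\cap[0,T]$, and define

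$$Q_k(x)=P(t_k,X(t_k,x)),\qquad E_Q(y,r)=\{z:|Q(z-y)|<r\}.$$

Let $r_0=\infty$ in case (a), and $r_0=200\kappa R\varepsilon$ in case (b). In case (b) we have $|V|\le R$, and $r_0\le1/4$ if $c_0$ is small.

Suppose that $|s-s'|\le\varepsilon$ and $|y-y'|\le3r_0$, and let $Q=P(s',y')$. For small $c_0$ we have $|P(s,y)-Q|\le1/10$. Since $P\ge I$, this gives

$$|P(s,y)Q^{-1}|\le1.1,\qquad |QP(s,y)^{-1}|\le1.1,\qquad |Q\nabla b(s,y)Q^{-1}|\le2\big(K+h(s,y)\big). \tag{2.3}$$

For $t\in I_k$, define

$$\mathcal M_k(t,x)=\sup_{0<r\le r_0}\int_{t_k}^t\big\langle h(s,\cdot)\big\rangle_{E_{Q_k(x)}(X(s,x),r)}\,ds .$$

This function is continuous, because $h$ is uniformly continuous. Letting $r\to0$ shows that it dominates $\int_{t_k}^th(s,X(s,x))\,ds$.

We define $\tau(x)$ as the first time $t\le T$ at which

$$\mathcal M_k(t,x)\ge c_0\ \text{ with } t\in I_k,\qquad\text{or}\qquad\int_0^th(s,X(s,x))\,ds\ge1. \tag{2.4}$$

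If there is no such time, $\tau(x)=\infty$.

### 2.3. Absence of caustics

**Lemma 2.2.** *Let $x\ne x'$ in $\mathbb R^d$, $Z=X(\cdot,x)-X(\cdot,x')$ and $Q=Q_k(x)$. If $t\in I_k$ and $t\le\min(\tau(x),\tau(x'))$, then $Z(t)\neq0$ and*

$$q(t):=\frac{\varepsilon|Q\dot Z(t)|}{|QZ(t)|}\le\frac14 .$$

*In particular, $\ell(t):=|QZ(t)|$ satisfies $e^{-1/4}\le\ell(t)/\ell(t_k)\le e^{1/4}$.*

*Proof.* We show by induction that $q(t_k)\le1/8$. This holds for $k=0$ by the assumption on $v_0$. By (2.3), replacing $Q_k(x)$ by $Q_{k+1}(x)$ multiplies $q$ by at most $1.21$. It is therefore enough to prove that $q\le1/4$ on the window, and that $q\le1/10$ at time $t_{k+1}$ if that time is reached.

Suppose first that $\ell(t_k)>r_0/2$, so that we are in case (b). Then $\varepsilon|Q\dot Z|\le2\kappa R\varepsilon$ and $\ell\ge98\kappa R\varepsilon$ on the window. Hence $q\le2/98$.

Suppose now that $\ell(t_k)\le r_0/2$. Write $y=X(t,x)$, $y'=X(t,x')$ and $a=|Q(b(t,y)-b(t,y'))|/\ell$. Equation (1.5) gives

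$$\dot q\le\frac{-q+q^2}\varepsilon+a .$$

As long as $q\le1/4$, the stated bound on $\ell$ holds, and

$$q(t)\le e^{-3(t-t_k)/(4\varepsilon)}q(t_k)+\int_{t_k}^ta\,ds. \tag{2.5}$$

We claim that

$$a\le C\int_0^1\Big(\big\langle|Q\nabla bQ^{-1}|\big\rangle_{E_Q(y,\theta\ell)}+\big\langle|Q\nabla bQ^{-1}|\big\rangle_{E_Q(y',\theta\ell)}\Big)d\theta. \tag{2.6}$$

A linear change of variables reduces this to $Q=I$. In that case, average $|b(y)-b(z)|+|b(z)-b(y')|$ over $z\in B(y,\ell)\cap B(y',\ell)$, and integrate $\nabla b$ along the two segments.

By (2.3) and the bound on $\ell$, the two ellipsoids in (2.6) are contained in

$$E_{Q_k(x)}\big(y,2\theta\ell(t_k)\big)\quad\text{and}\quad E_{Q_k(x')}\big(y',2\theta\ell(t_k)\big).$$

These have comparable volumes, and their radius is independent of time and at most $r_0$. Using (2.3) again, we obtain

$$\int_{t_k}^ta\,ds\le C\big(\varepsilon K+\mathcal M_k(t,x)+\mathcal M_k(t,x')\big)\le3Cc_0\le\frac1{100},$$

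provided $c_0$ is small. By (2.5) and continuity, $q\le\frac18+\frac1{100}<\frac14$ on the window, and $q(t_{k+1})\le\frac18e^{-3/4}+\frac1{100}<\frac1{10}$. ∎

### 2.4. The Jacobian

**Lemma 2.3.** *If $t\le\min(T,\tau(x))$, then $\det\nabla X(t,x)\ge C^{-1}e^{-\lambda T}$.*

*Proof.* For $e\ne0$, apply the computation leading to (2.5) to $Z=\nabla X\,e$. Now $a\le2(K+h(s,X))$, whose integral over a window is at most $4c_0$. The same induction shows that $\nabla X$ is invertible, and that $B=\nabla V(\nabla X)^{-1}$ satisfies

$$q_*:=\varepsilon|Q_kBQ_k^{-1}|\le\tfrac14\quad\text{on }I_k\cap[0,t].$$

Let $q_k$ be the value of $q_*$ at the start of $I_k$, and set $\eta_k=\varepsilon K+\int_{I_k\cap[0,t]}h(s,X)\,ds$. From (2.5) and (2.3),

$$\sup_{I_k\cap[0,t]}q_*\le q_k+2\eta_k,\qquad q_{k+1}\le\tfrac35q_k+3\eta_k .$$

The second rule in (2.4) and $\varepsilon K^2T\le1$ give $\sum\eta_k^2\le C$. Hence $\sum q_k^2\le C$. Traces are invariant under conjugation, so

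$$\varepsilon\int_0^t|\mathrm{tr}\,B^2|\,ds\le d\sum_k\sup_{I_k\cap[0,t]}q_*^2\le C,\qquad \varepsilon|\mathrm{tr}\,B|\le \frac d4 .$$

Finally, $\varepsilon\dot B+\varepsilon B^2+B=\nabla b(s,X)$. Taking the trace yields

$$\frac d{ds}\big(\log\det\nabla X+\varepsilon\,\mathrm{tr}\,B\big)=\mathrm{div}\,b(s,X)-\varepsilon\,\mathrm{tr}\,B^2 .$$

Since $\int_0^t\mathrm{div}\,b(s,X)\,ds\ge-\lambda T-d$, the lemma follows. ∎

Lemma 2.2, applied to all lifts, shows that $X(t,\cdot)$ is injective on $\{\tau\ge t\}\subset\mathbb T^d$. Lemma 2.3 and the area formula then prove (2.1).

### 2.5. The mass of the stopped particles

We now prove (2.2). By (2.1), the set of labels stopped by time $t$ through the second rule in (2.4) has measure at most

$$\int\!\!\int_0^{\min(t,\tau)}h(s,X(s,x))\,ds\,dx\le Ce^{\lambda T}\int_0^t\!\!\int h .$$

Let $S_k$ be the set of labels stopped by time $t$ through the first rule in the window $I_k$. Set $H_k=\int_{I_k\cap[0,t]}\int h$. It suffices to show that $|S_k|\le Ce^{\lambda T}H_k$.

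For $x\in S_k$, choose $r(x)\le r_0$ such that the tube

$$\mathcal T_x=\big\{(s,y):t_k\le s\le\tau(x),\ y\in E_{Q_k(x)}(X(s,x),r(x))\big\}$$

satisfies

$$\int_{\mathcal T_x}h\ge\frac{c_0}2\,\big|E_{Q_k(x)}(0,r(x))\big|. \tag{2.7}$$

If some $r(x)$ exceeds $1/4$, we are in case (a). Periodicity and (2.7) then give $H_k\ge C^{-1}$, and there is nothing to prove. Otherwise, we view the tubes as subsets of $I_k\times\mathbb T^d$.

Select maximal disjoint subfamilies successively, by decreasing dyadic size of the radius. This gives disjoint tubes $\mathcal T_{x_i}$, countably many by (2.7), such that each $\mathcal T_x$ meets some $\mathcal T_{x_i}$ with $r(x)\le2r(x_i)$.

At a time $s$ where they meet, neither particle has passed its stopping time. For suitable lifts, (2.3) gives

$$\big|Q_k(x_i)\big(X(s,x)-X(s,x_i)\big)\big|\le3.2\,r(x_i).$$

Lemma 2.2 carries this back to time $t_k$:

$$X(t_k,x)\in E_{Q_k(x_i)}\big(X(t_k,x_i),5r(x_i)\big).$$

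We conclude from (2.1) at time $t_k$, from (2.7) and from disjointness that

$$|S_k|\le Ce^{\lambda T}\sum_i\big|E_{Q_k(x_i)}(0,5r(x_i))\big|\le Ce^{\lambda T}\sum_i\int_{\mathcal T_{x_i}}h\le Ce^{\lambda T}H_k .$$

This completes the proof of Proposition 2.1. ∎

### 2.6. Rough fields and kinetic data

**Corollary 2.4.** *Let $b$ be as in (F1), and let $0\le f^0(x,v)\le g(v-v_0(x))$ with $\|g\|_{L^1}\le M$. Suppose that Proposition 2.1 applies, with fixed $P,K,\lambda$, to every mollification $b^\nu$ and every initial velocity $v_0+\zeta$ with $g(\zeta)\ne0$. Denote the corresponding functions $h$ by $h^\nu$.*

*Then, for each $t\le T$, there is a function $0\le\chi(x,v)\le1$ such that*

$$X_\varepsilon(s)_\#(\chi f^0)\le C_0Me^{\lambda T}dx\quad\text{for all }s\le t,$$

$$\int(1-\chi)f^0\le C_0Me^{\lambda T}\limsup_\nu\int_0^t\!\!\int h^\nu .$$

*Proof.* For $b^\nu$, apply the proposition on each sheet $v=v_0(x)+\zeta$ and set $\chi^\nu=\mathbf 1_{\tau>t}$. This function is Borel in $(x,\zeta)$, since the quantities in (2.4) are jointly continuous. Integrating (2.1) and (2.2) against $g(\zeta)\,d\zeta$ gives both bounds for $\chi^\nu$.

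Let $\chi$ be a weak-$*$ limit point of $\chi^\nu$. For continuous $\varphi$, (F1) shows that $\varphi(X^\nu_\varepsilon(s))\to\varphi(X_\varepsilon(s))$ in $L^1(f^0)$. Both bounds therefore pass to the limit. ∎

## 3. Convergence in $BV$ flows

### 3.1. A metric adapted to the singular part

**Lemma 3.1.** *Under Assumption 1, for every $\delta>0$ there are $\kappa$, $K$ and a Lipschitz field $P$, with $I\le P\le\kappa I$, such that*

$$\limsup_\nu\int_0^T\!\!\int\big(|P\nabla b^\nu P^{-1}|-K\big)_+\le\delta .$$

*Proof.* Write $D_xb=G\,dt\,dx+\Theta\,\sigma$, where $\sigma=dt\otimes|D_x^sb(t)|$. By (F3), $\Theta=\xi\otimes\eta$ with unit vectors $\xi,\eta$. Since $\mathrm{div}\,b$ has no singular part, $\xi\cdot\eta=0$.

The matrix $P_0=I+(\kappa-1)\eta\otimes\eta$ satisfies $P_0\Theta P_0^{-1}=\Theta/\kappa$. Choose $\kappa\ge1$ so that the total mass of $\sigma$ is at most $\kappa\delta/4$.

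The set of symmetric matrices between $I$ and $\kappa I$ is compact and convex. We can thus approximate $P_0$ in $L^1(\sigma)$ by a Lipschitz map $P$ with values in this set, and arrange that $\int|P\Theta P^{-1}|\,d\sigma\le\delta/2$. Then choose $K$ such that $\int(\kappa|G|-K)_+\le\delta/2$.

If $\varphi_\nu$ is the mollifier, the integrand in the statement is at most

$$(\kappa|G*\varphi_\nu|-K)_++\big|P\big((\Theta\sigma)*\varphi_\nu\big)P^{-1}\big| .$$

The first term has integral at most $\delta/2$, by Jensen's inequality. By uniform continuity of $P$, the integral of the second has upper limit at most $\int|P\Theta P^{-1}|\,d\sigma$. ∎

### 3.2. Proof of Theorem 1.2

Fix $R\ge\max(1,\|b\|_\infty)$ and take first $f^0=\mathbf 1_{|v|\le R}$. Given $\delta>0$, apply Lemma 3.1. For small $\varepsilon$, Corollary 2.4 applies in case (b), with $v_0=0$, $t=T$ and $\lambda=\|\mathrm{div}\,b\|_\infty$. We obtain $\chi_\varepsilon$ such that

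$$X_\varepsilon(s)_\#(\chi_\varepsilon f^0)\le C_1\,dx\quad(s\le T),\qquad\int(1-\chi_\varepsilon)f^0\le C_1\delta, \tag{3.1}$$

where $C_1$ is independent of $\varepsilon$ and $\delta$.

**Positions.** The curves $X_\varepsilon$ are $R$-Lipschitz, so their laws under $\chi_\varepsilon f^0$ form a compact family. Let $\mathsf m$ be a limit point. Its time marginals are bounded by $C_1$. From (1.5),

$$\Big|X_\varepsilon(t)-x-\int_0^tb(s,X_\varepsilon)\,ds\Big|=\varepsilon|v-V_\varepsilon(t)|\le2R\varepsilon .$$

Replace $b$ by a smooth field $\tilde b$, pass to the limit, and replace $\tilde b$ by $b$. This gives

$$\int\sup_t\Big|\omega(t)-\omega(0)-\int_0^tb(s,\omega)\,ds\Big|\,d\mathsf m(\omega)\le2C_1\|b-\tilde b\|_{L^1}.$$

Thus $\mathsf m$ is concentrated on integral curves of $b$. By (F2), $\omega=Y(\cdot,\omega(0))$ for $\mathsf m$-almost every $\omega$.

Approximate $x\mapsto Y(\cdot,x)-x$ in $L^1(\mathbb T^d;C([0,T]))$ by continuous maps. Since all initial marginals are bounded by $C_1$, we deduce that

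$$\int\sup_t|X_\varepsilon-Y|\,\chi_\varepsilon f^0\longrightarrow0 .$$

The remaining mass is at most $C_1\delta$. As $\delta$ and $R$ are arbitrary, the convergence in measure follows.

**Velocities.** For smooth $\tilde b$, Duhamel's formula for $V_\varepsilon$ gives

$$\int_0^T|V_\varepsilon-b(t,X_\varepsilon)|\,dt\le C_{\tilde b}\,\varepsilon+2\int_0^T|b-\tilde b|(t,X_\varepsilon)\,dt .$$

Integrate against $\chi_\varepsilon f^0$ and use (3.1). Letting $\varepsilon\to0$, then $\tilde b\to b$, then $\delta\to0$, we obtain the claimed concentration in velocity.

**Densities.** Let $f^0$ be bounded and compactly supported. Convergence in measure gives $\rho_\varepsilon(t)\to\rho(t)$ against continuous functions. By (3.1), $\rho_\varepsilon(t)$ is the sum of a uniformly bounded function and a function of mass $O(\delta)$. The convergence therefore holds against all bounded measurable functions.

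A general $f^0\in L^1$ is treated by approximation, since push-forward does not increase the $L^1$ norm. ∎

## 4. Convergence towards the drift-flux system

We prove Theorem 1.4. We drop the index $\varepsilon$ and set

$$w=u-U,\qquad \phi=A\cdot w,\qquad \mathcal D=\frac1\varepsilon\int|v-u+\varepsilon A|^2f .$$

Constants may now depend on the quantities listed in the theorem.

### 4.1. The relative energy inequality

We have

$$\mathcal H=\mathcal E-\int(nu+j)\cdot U+\frac12\int(n+\rho)|U|^2-\int n\,\Pi'(N)+\int N^\gamma .$$

Adding the momentum equations of the two phases cancels the drag:

$$\partial_t(nu+j)+\mathrm{div}\Big(nu\otimes u+\int v\otimes v\,f\,dv\Big)+\nabla n^\gamma=\mathcal Lu .$$

As in [FJN, MV2], we test this equation with $U$, the two mass equations with $|U|^2/2$, and the fluid mass equation with $\Pi'(N)$. Together with the energy inequality and (1.4), this yields

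$$\mathcal H(t)+\int_0^t\Big(\mu\|\nabla w\|_2^2+\frac1\varepsilon\int|v-u|^2f\Big)\le\mathcal H(0)+\int_0^t\Big(\mathcal Q+\mathcal R_1+\mathcal R_2+\int A\cdot(u-v)f\Big), \tag{4.1}$$

where

$$\mathcal Q=-\int\Big(n\,w\otimes w+\int(v-U)^{\otimes2}f\,dv\Big):\nabla U-(\gamma-1)\int\Pi(n|N)\,\mathrm{div}\,U,$$

$$\mathcal R_1=-\int(n-N)\big(A+\nabla\Pi'(N)\big)\cdot w,\qquad \mathcal R_2=\int(\bar\rho-\rho)\,\phi .$$

Clearly $|\mathcal Q|\le C\mathcal H$.

For small $\varepsilon_0$, the conserved mass $\int n$ is bounded below, and the energy bounds $\|n\|_{6/5}$. If $\bar w$ is the mean of $w$, then

$$|\bar w|\int n\le\int n|w|+\|n\|_{6/5}\|w-\bar w\|_6 .$$

It follows that

$$\|w\|_{H^1}^2\le C\big(\mathcal H+\|\nabla w\|_2^2\big). \tag{4.2}$$

Where $n\le2\max N$, we have $|n-N|^2\le C\,\Pi(n|N)$. Elsewhere, $n|w|\le n+n|w|^2$ and $n\le C\,\Pi(n|N)$. Hence

$$|\mathcal R_1|\le C\big(\mathcal H^{1/2}\|w\|_2+\mathcal H\big). \tag{4.3}$$

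### 4.2. The slip term

Completing the square gives

$$-\frac1\varepsilon\int|v-u|^2f+\int A\cdot(u-v)f=-\mathcal D+\int A\cdot(v-u+\varepsilon A)f .$$

Along a characteristic,

$$V-u+\varepsilon A=-\varepsilon\frac d{dt}\big(V-U(t,X)\big)-\varepsilon\,(V-U)\cdot\nabla U .$$

We multiply by $A(t,X)f^0$ and integrate by parts in time. The result is

$$\begin{aligned}\Big|\int_0^t\!\!\int A\cdot(v-u+\varepsilon A)f\Big|&\le C\varepsilon\Big(\mathcal H(t)^{1/2}+\mathcal H(0)^{1/2}+\int_0^t(\mathcal H^{1/2}+\mathcal H)\Big)\\&\le\frac12\mathcal H(t)+C\Big(\varepsilon^2+\mathcal H(0)+\int_0^t\mathcal H\Big).\end{aligned} \tag{4.4}$$

### 4.3. The density term

The term $\mathcal R_2$ is the one that would normally require a bound on $\rho$.

Let $Y$ be the flow of $U$, and set $\tilde\rho(t)=Y(t)_\#\rho^0_\varepsilon$ and $e_0=\|\rho_\varepsilon^0-\bar\rho(0)\|_{H^{-1}}$. Since $Y$ is smooth and $\rho_\varepsilon^0\le M$,

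$$\tilde\rho\le C,\qquad\|\tilde\rho-\bar\rho\|_{H^{-1}}\le Ce_0 .$$

Moreover, $|\dot X-\dot Y|\le|V-U(t,X)|+C|X-Y|$. Grönwall's lemma gives

$$\mathcal W(t):=\int|X(t)-Y(t)|^2f^0\le C\int_0^t\mathcal H . \tag{4.5}$$

Fix $t$. We apply Corollary 2.4 in case (a), with

$$b=u,\qquad v_0=U(0),\qquad K=1+\|\nabla U\|_\infty,\qquad\lambda=3K .$$

Its hypotheses hold for small $\varepsilon_0$. The functions $h^\nu$ converge in $L^1$ to

$$(|\nabla u|-K)_+\le(|\nabla w|-1)_+\le|\nabla w|^2 .$$

We thus obtain $\chi$ such that

$$X(t)_\#(\chi f^0)\le C\,dx,\qquad m:=\int(1-\chi)f^0\le C\int_0^t\|\nabla w\|_2^2 . \tag{4.6}$$

Now decompose

$$\mathcal R_2=\int(\bar\rho-\tilde\rho)\phi+\int\big(\phi(Y)-\phi(X)\big)\chi f^0+\int\big(\phi(Y)-\phi(X)\big)(1-\chi)f^0 .$$

The first term is at most $Ce_0\|w\|_{H^1}$.

For the second, let $\mathsf M$ be the Hardy–Littlewood maximal operator. Outside a null set,

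$$|\phi(y)-\phi(y')|\le C|y-y'|\big(\mathsf M\nabla\phi(y)+\mathsf M\nabla\phi(y')\big).$$

Both $X$ and $Y$ send $\chi f^0$ to bounded densities. Since $\mathsf M$ is bounded on $L^2$, the second term is at most $C\mathcal W^{1/2}\|w\|_{H^1}$.

For the third, we use the bound on $\tilde\rho$ to handle $\phi(Y)$. For $\phi(X)$ we use

$$|\phi(X)|\le C\big(|V-U|+|V-u+\varepsilon A|+\varepsilon\big).$$

The Cauchy–Schwarz inequality then yields

$$|\mathcal R_2|\le C\big(e_0+\mathcal W^{1/2}+m^{1/2}\big)\|w\|_{H^1}+Cm^{1/2}\big(\mathcal H^{1/2}+(\varepsilon\mathcal D)^{1/2}+\varepsilon\big). \tag{4.7}$$

### 4.4. Conclusion

Set $\mathcal Y(t)=\mathcal H(t)+\int_0^t(\|\nabla w\|_2^2+\mathcal D)$. We insert (4.2)–(4.7) in (4.1), and absorb $\|\nabla w\|_2^2$ and $\mathcal D$ by Young's inequality. This gives

$$\mathcal Y(t)\le C\big(\mathcal H(0)+e_0^2+\varepsilon^2\big)+C\int_0^t\mathcal Y .$$

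Grönwall's lemma bounds $\mathcal Y$. The remaining terms of the theorem follow from (4.2), (4.5) and

$$\|\rho-\bar\rho\|_{(W^{1,\infty})'}\le C\big(\mathcal W^{1/2}+e_0\big). \qquad ∎$$

## 5. Collapse in a Hölder flow

We prove Theorem 1.3. A small-scale oscillating strain, which has no net effect on tracers, traps the inertial particles near a lattice. A cascade of translations, which moves very little fluid, then gathers the resulting clusters.

### 5.1. Construction of the field

For $j\ge2$, set

$$t_j=\frac2j,\qquad \ell_j=2^{-j},\qquad s_j=\frac{\ell_j}{j^2},\qquad \mathcal C_j=\ell_j\mathbb Z^2+[0,s_j]^2 .$$

For $j\ge3$, *level $j$* is the time interval $[t_j,t_{j-1}]$. We divide it into two halves, each of length $\tau_j=\frac1{j(j-1)}$. We write $\nabla^\perp=(\partial_2,-\partial_1)$.

**Gathering, during the second half of every level.** Let $m_j=(s_{j-1}-2s_j)/4$, so that $\ell_jj^{-3}\le m_j\le C\ell_jj^{-3}$. Choose a smooth function $\sigma$ that decreases from $\ell_j$ to $s_j+4m_j$, is constant near the endpoints, and satisfies $|\dot\sigma|\le Cj^2\ell_j$. Consider the moving squares

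$$p+\sigma(t)e+[0,s_j]^2,\qquad p\in\ell_{j-1}\mathbb Z^2,\quad e\in\{0,1\}^2 .$$

Initially they form $\mathcal C_j$, and at the end they lie in $\mathcal C_{j-1}$. Their $2m_j$-neighbourhoods in the sup norm have disjoint interiors.

Near each square, let $y$ be the position relative to its centre and define

$$b=\dot\sigma\,\nabla^\perp\big(\vartheta(y)(e_1y_2-e_2y_1)\big).$$

Here $e_1,e_2$ are the components of $e$, and the cutoff $\vartheta$ equals $1$ on the $m_j$-neighbourhood of the square and is supported in its $2m_j$-neighbourhood. Thus $b=\dot\sigma e$ on the $m_j$-neighbourhood, and

$$\|b\|_\infty\le Cj^3\ell_j,\qquad\|\nabla b\|_\infty\le Cj^6 . \tag{5.1}$$

During the whole level, this field is supported in a set of area at most $Cj^{-2}$.

**Trapping, during the first half of selected levels.** Let $j_1<j_2<\cdots$ be a rapidly increasing sequence of large even integers, and set $\varepsilon_k=j_k^{-20}$. During the first half of every other level, we put $b=0$.

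For $j=j_k$, set

$$L=2^{-j/2},\qquad a=j^{12},\qquad \Omega=j^{13}/\tau_j .$$

Fix once and for all a nonzero smooth $1$-periodic function $\psi_0$ of mean zero, which vanishes near the integers and satisfies $|\psi_0|\le1$. Let $\psi(t)=a\,\psi_0(\Omega(t-t_j))$.

Tile the torus by squares of side $L$ centred at the points of $L\mathbb Z^2+(s_j/2,s_j/2)$. These points are centres of squares of $\mathcal C_j$. In each tile, with centred coordinates $y$, define

$$b=\psi(t)\,\nabla^\perp\big(\vartheta(y)\,y_1y_2\big).$$

Now $\vartheta=1$ for $|y|_\infty\le(\frac12-\frac2j)L$, and $\vartheta=0$ for $|y|_\infty\ge(\frac12-\frac1j)L$. We have

$$\|b\|_\infty\le Cj^{13}L,\qquad\|\nabla b\|_\infty\le Cj^{14}. \tag{5.2}$$

The field is a function of time multiplying a stationary field, and $\psi$ has integral zero. The tracer flow over this half-level is therefore the identity.

We choose the sequence $(j_k)$ to grow so fast that

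$$j_k^{13}\,2^{-j_k/2}\le2^{-j_{k-1}},\qquad \varepsilon_k\exp\big(j_{k-1}^{15}\big)\le\frac1k . \tag{5.3}$$

Interpolating in (5.1) and (5.2) shows that $\|b(t)\|_{C^\alpha}\to0$ as $t\to0$, for every $\alpha<1$. With $b(0)=0$, this proves part 1.

### 5.2. The limit equation

Let $\Phi_j$ be the tracer flow from time $t_j$ to time $1$. It is a volume-preserving diffeomorphism, and $\Phi_j=\Phi_{j-1}$ outside a set of area $Cj^{-2}$. Hence $\varphi\circ\Phi_j$ converges in $L^1$ for every continuous $\varphi$.

Let $\rho$ be a bounded solution of (1.3) with zero datum. Then $\rho(t_j)\to0$ weakly-$*$, so

$$\int\rho(1)\,\varphi=\int\rho(t_j)\,\varphi\circ\Phi_j\longrightarrow0 .$$

Thus $\rho(1)=0$, and $\rho\equiv0$ because $b$ is smooth for $t>0$. Existence follows by mollification. This proves part 2.

The compact sets $F_j=\Phi_j(\mathcal C_j)$ decrease and have area $j^{-4}$. We set $F=\bigcap_jF_j$.

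### 5.3. The inertial trajectories

Let $k$ be large, $j=j_k$, $\varepsilon=\varepsilon_k$ and $|v|\le j$. Consider any solution of (1.5).

**Step 1: before the trap.** By (5.1)–(5.3), $\|b(t)\|_\infty\le Cj^3\ell_j$ for $t\le t_j$. Duhamel's formula gives

$$X(t_j)=x+\varepsilon\big(1-e^{-t_j/\varepsilon}\big)v+O(j^3\ell_j),\qquad |V(t_j)|\le Cj^3\ell_j .$$

Note that $j^3\ell_j\ll L/j$. For each $v$, and for $x$ outside a set of area $C/j$, the tile coordinates of $X(t_j)$ therefore satisfy

$$\frac Lj\le|y_i|\le\Big(\frac12-\frac3j\Big)L,\qquad i=1,2. \tag{5.4}$$

We assume (5.4) from now on.

**Step 2: in the trap.** While the particle stays where $\vartheta=1$, each coordinate solves $\varepsilon\ddot y_i+\dot y_i=\pm\psi y_i$. The ratio $\beta=\dot y_i/y_i$ satisfies

$$\varepsilon\dot\beta+\beta+\varepsilon\beta^2=\pm\psi,\qquad|\beta(t_j)|\le1 .$$

Since $\varepsilon a=j^{-8}$, the interval $[-2a,2a]$ is invariant for $\beta$. In particular, $y_i$ does not vanish. We also have the identity

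$$\frac d{dt}\big(\log|y_i|+\varepsilon\beta\big)=\pm\psi-\varepsilon\beta^2. \tag{5.5}$$

Because $|\int_{t_j}^t\psi|\le a/\Omega\le Cj^{-3}$, the quantity $\log|y_i|$ never exceeds its initial value by more than $Cj^{-3}$. By (5.4), the particle stays where $\vartheta=1$ throughout the trapping stage.

Duhamel's formula for $\beta\mp\psi$ gives

$$|\beta\mp\psi|\le1+C\varepsilon a\Omega+4\varepsilon a^2\le Cj^7\ll a .$$

Over the whole trapping stage, it follows that

$$\varepsilon\int\beta^2\,dt\ge c\,\varepsilon a^2\tau_j\ge cj^2 .$$

By (5.5), at the end of the stage we have $|y|+|V|\le CaLe^{-cj^2}\ll s_j$. Therefore $\Xi:=X+\varepsilon V$ belongs to $\mathcal C_j$.

**Step 3: gathering.** The variable $\Xi$ solves $\dot\Xi=b(t,X)$. Consider the remainder of level $j_k$, and the levels $i$ with $j_{k-1}<i<j_k$. No trap acts during these times. By (5.1), on level $i$ we have $|V|\le Ci^3\ell_i$, and so

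$$|X-\Xi|\le Cj^{-20}i^3\ell_i\le\tfrac12m_i .$$

Whenever $\Xi$ lies within $m_i/2$ of a moving square, $b(t,X)$ is thus exactly the velocity of that square. By continuity, $\Xi$ is translated together with the square. Induction over the levels gives $\Xi(t_{j_{k-1}})\in\mathcal C_{j_{k-1}}$.

**Step 4: the remaining time.** On $[t_{j_{k-1}},1]$, we have $\|\nabla b\|_\infty\le Cj_{k-1}^{14}$ and $|X-\Xi|\le C\varepsilon$. We compare $\Xi$ with the tracer trajectory starting from the same point. Grönwall's lemma and (5.3) give

$$\mathrm{dist}\big(X(1),F_{j_{k-1}}\big)\le C\varepsilon\exp\big(Cj_{k-1}^{14}\big)\le\frac Ck .$$

The initial conditions excluded in Step 1, together with those for which $|v|>j_k$, have $f^0$-mass tending to zero. The compact sets $F_{j_{k-1}}$ decrease to $F$. Every weak limit of $\rho_{\varepsilon_k}(1)$ is therefore concentrated on $F$, which proves part 3. ∎

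## References

[Ai] M. Aizenman. On vector fields as generators of flows: a counterexample to Nelson's conjecture. *Ann. of Math.* 107 (1978).

[Al] G. Alberti. Rank one property for derivatives of functions with bounded variation. *Proc. Roy. Soc. Edinburgh A* 123 (1993).

[Am] L. Ambrosio. Transport equation and Cauchy problem for $BV$ vector fields. *Invent. Math.* 158 (2004).

[AC] L. Ambrosio, G. Crippa. Continuity equations and ODE flows with non-smooth velocity. *Proc. Roy. Soc. Edinburgh A* 144 (2014).

[BC] A. Bou-Rabee, W. Cooperman. Superexponential mixing with shears and rotations. arXiv:2612.03858.

[Bo] F. Bouchut. Renormalized solutions to the Vlasov equation with coefficients of bounded variation. *Arch. Ration. Mech. Anal.* 157 (2001).

[CCS] M. Colombo, G. Crippa, M. Sorella. Anomalous dissipation and lack of selection in the Obukhov–Corrsin theory of scalar turbulence. *Ann. PDE* 9 (2023).

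[CDL] G. Crippa, C. De Lellis. Estimates and regularity results for the DiPerna–Lions flow. *J. Reine Angew. Math.* 616 (2008).

[CWY] H. Cui, W. Wang, L. Yao. Asymptotic analysis for 1D compressible Navier–Stokes–Vlasov equations. *Commun. Pure Appl. Anal.* 19 (2020).

[DL] R. J. DiPerna, P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. *Invent. Math.* 98 (1989).

[E] L. Ertzbischoff. Global derivation of a Boussinesq–Navier–Stokes type system from fluid-kinetic equations. arXiv preprint (2022).

[FFS] G. Falkovich, A. Fouxon, M. Stepanov. Acceleration of rain initiation by cloud turbulence. *Nature* 419 (2002).

[FJN] E. Feireisl, B. J. Jin, A. Novotný. Relative entropies, suitable weak solutions, and weak-strong uniqueness for the compressible Navier–Stokes system. *J. Math. Fluid Mech.* 14 (2012).

[GJV] T. Goudon, P.-E. Jabin, A. Vasseur. Hydrodynamic limit for the Vlasov–Navier–Stokes equations, I and II. *Indiana Univ. Math. J.* 53 (2004).

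[HKM] D. Han-Kwan, D. Michel. On hydrodynamic limits of the Vlasov–Navier–Stokes system. *Mem. Amer. Math. Soc.*

[Hö] R. M. Höfer. The inertialess limit of particle sedimentation modeled by the Vlasov–Stokes equations. *SIAM J. Math. Anal.* 50 (2018).

[HS] R. M. Höfer, R. Schubert. Sedimentation of particles with very small inertia II. arXiv:2311.01891.

[J] P.-E. Jabin. Macroscopic limit of Vlasov type equations with friction. *Ann. Inst. H. Poincaré Anal. Non Linéaire* 17 (2000).

[KW] V. Kapovitch, B. Wilking. Structure of fundamental groups of manifolds with Ricci curvature bounded below. arXiv:1105.5955.

[LSZ] H.-L. Li, L.-Y. Shou, Y. Zhang. Large-friction and incompressible limits for pressureless Euler–Navier–Stokes flows. arXiv:2508.20730.

[Ma] M. R. Maxey. The gravitational settling of aerosol particles in homogeneous turbulence and random flow fields. *J. Fluid Mech.* 174 (1987).

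[MV1] A. Mellet, A. Vasseur. Global weak solutions for a Vlasov–Fokker–Planck/Navier–Stokes system of equations. *Math. Models Methods Appl. Sci.* 17 (2007).

[MV2] A. Mellet, A. Vasseur. Asymptotic analysis for a Vlasov–Fokker–Planck/compressible Navier–Stokes system of equations. *Comm. Math. Phys.* 281 (2008).

[N] Q.-H. Nguyen. Quantitative estimates for regular Lagrangian flows with $BV$ vector fields. arXiv:1805.01182.

[Y] J. Yang. Construction of maximal functions associated with skewed cylinders generated by incompressible flows and applications. *Ann. Inst. H. Poincaré Anal. Non Linéaire* 39 (2022).
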